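# A short proof of stability for systems of porous medium type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moring and Rainer proved that weak solutions of $\partial_tu-\operatorname{div}\mathbf A(x,t,u,D(|u|^{m-1}u))=0$ are stable under perturbation of $m$, with strong convergence of the gradients, both locally and for the Cauchy–Dirichlet problem. We give one short proof of both theorems. It uses a convexity inequality between two time slices and Rellich's theorem on a single slice. No parabolic compactness theorem, parabolic embedding or continuity theory in time is needed. We also remove one hypothesis of the local theorem for $n/(n+4)<m<1$.

## 1. Introduction

### The theorems

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be an arbitrary bounded open set, and let $\Omega_T=\Omega\times(0,T)$. For $y\in\mathbb R^N$ write $y^m=|y|^{m-1}y$. Let $\mathbf A:\Omega_T\times\mathbb R^N\times\mathbb R^{Nn}\to\mathbb R^{Nn}$ be a Carathéodory function. We assume that there are $\nu,L,\mu>0$ such that, for a.e. $(x,t)$ and all $u,v,\xi,\zeta$,
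$$\mathbf A(x,t,u,\xi)\cdot\xi\ge\nu|\xi|^2,\qquad |\mathbf A(x,t,u,\xi)|\le L|\xi|, \tag{1}$$
$$\big(\mathbf A(x,t,u,\xi)-\mathbf A(x,t,v,\zeta)\big)\cdot(\xi-\zeta)\ge\mu|\xi-\zeta|^2. \tag{2}$$

A *weak solution with exponent $m$* is a map $u\in L^{m+1}_{\rm loc}(\Omega_T)$ with $u^m\in L^2_{\rm loc}(0,T;H^1_{\rm loc}(\Omega))$ and
$$\partial_tu=\operatorname{div}\mathbf A(x,t,u,Du^m)$$
in the sense of distributions. It *solves the Cauchy–Dirichlet problem with datum $g$* if in addition $u\in L^{m+1}(\Omega_T)$, $u^m\in L^2(0,T;H^1(\Omega))$, $(u^m-g^m)(t)\in H^1_0(\Omega)$ for a.e. $t$, and
$$\lim_{h\downarrow0}\frac1h\int_0^h\!\!\int_\Omega I_m(u,g)\,dx\,dt=0,\qquad I_m(u,g)=\frac{|u|^{m+1}-|g|^{m+1}}{m+1}-g^m\cdot(u-g). \tag{3}$$
By convexity, $I_m\ge0$. These are the definitions of [7]. For $m\ge1$ the $L^{m+1}$ conditions are automatic.

Throughout, $m_i\to m$, and all these exponents exceed $m_c=\frac{n-2}{n+2}$.

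**Theorem 1 (local stability).** *Let $u_i$ be weak solutions with exponents $m_i$, and suppose that $u_i^{m_i}\rightharpoonup u^m$ weakly in $L^2_{\rm loc}(\Omega_T)$. If $m\le\frac n{n+4}$, assume also that $|u_i|^{m_i+1}$ is bounded in $L^1_{\rm loc}(\Omega_T)$. Then $u$ is a weak solution with exponent $m$, and*
$$u_i^{m_i}\to u^m\quad\text{in }L^2_{\rm loc}(0,T;H^1_{\rm loc}(\Omega)).$$

**Theorem 2 (global stability).** *Suppose that for some $0<\tilde m<m$, $\beta>2m/\tilde m$ and $\gamma>1+m$,*
$$g^{\tilde m}\in L^\beta(0,T;W^{1,\beta}(\Omega)),\qquad g\in C([0,T];L^\gamma(\Omega)),\qquad \partial_tg^{\tilde m}\in L^{\gamma/\tilde m}(\Omega_T).$$
*Let $u_i$ solve the Cauchy–Dirichlet problem with exponent $m_i$ and datum $g$. Then there is a solution $u$ of the Cauchy–Dirichlet problem with exponent $m$ and datum $g$ such that, along a subsequence,*
$$u_i^{m_i}\to u^m\quad\text{in }L^2(0,T;H^1(\Omega)).$$

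### Previous work

Both theorems are due to Moring and Rainer [7, Theorems 2.3 and 2.7], who assume the bound on $|u_i|^{m_i+1}$ in Theorem 1 for every $m<1$. Theirs is the only earlier proof known to me.

Stability for scalar model equations was proved by Bénilan and Crandall [2] and by Lukkari [6]. Droniou, Eymard and Talbot [4] proved stability, with strong convergence of gradients, for scalar doubly degenerate equations with globally Lipschitz nonlinearities and zero boundary values. They combine an energy identity with the Aubin–Simon theorem and compensated compactness. These results do not contain Theorem 1 or Theorem 2.

### What is new

The main contribution is the proof. The table shows what replaces each part of the argument in [7].

| In [7] | Here |
|---|---|
| Exponential time mollification, mollified weak formulations, two theorems on continuity in time, algebraic estimates for $I_m$ | One convexity inequality, (5) |
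| Time-translation estimates, a nonlinear interpolation lemma, Simon's compactness theorem | Rellich's theorem at a fixed time and dominated convergence |
| Parabolic Gagliardo–Nirenberg inequalities, used to pass to the limit in the energy | A product of a weakly and a strongly convergent sequence |
| Separate local and global proofs of gradient convergence, each with two mollification parameters | One comparison of energy identities |

The convergence argument does not distinguish $m<1$ from $m\ge1$. Besides weakening the hypothesis of Theorem 1, the proof covers two points that are not worked out in the arXiv version of [7].

* If $m=1$ and $m_i<1$, no bound on $|u_i|^{m_i+1}$ is assumed, and Hölder's inequality does not give one. Section 4 proves this bound.
* The global gradient argument in [7] is carried out on $\Omega\times(0,T-\sigma)$ with $\sigma>0$. Section 5 uses (5) a second time to exclude concentration at $t=T$.

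Several ingredients have classical sources. Deriving an energy identity from convexity and difference quotients is the Mignot–Bamberger and Alt–Luckhaus argument; see [1]. Passing from energies to gradients by monotonicity is standard, and is used in [4]. The compactness step is in the spirit of Rakotoson and Temam [8] and of Dubinskiĭ's lemma [3, 5]. We prove everything we need from these methods.

### Tools and notation

Let $2^*=\frac{2n}{n-2}$, with $2^*=\infty$ if $n=2$. Apart from basic properties of Lebesgue and Sobolev spaces, we use two textbook facts.

* **Sobolev–Rellich.** If $U$ is bounded and open and $1\le\sigma<2^*$, then $\|v\|_\sigma\le C\|Dv\|_2$ on $H^1_0(U)$, and the embedding $H^1_0(U)\subset L^\sigma(U)$ is compact.
* A sequence that is bounded in $L^r$, $1<r<\infty$, and converges a.e. also converges weakly to the same limit.

Put
$$p=1+\frac1m,\qquad p_i=1+\frac1{m_i},\qquad w_i=u_i^{m_i},\qquad F_i=\mathbf A(x,t,u_i,Dw_i).$$
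The exponent $p$ is conjugate to $m+1$, and $m>m_c$ means exactly that $p<2^*$. Fix $q\in(p,2^*)$, with conjugate exponent $q'$. We freely discard finitely many indices, so we may assume $p_i<q$, that is, $m_i+1>q'$. Constants $C$ do not depend on $i$.

In Sections 2 and 3, $U\subset\Omega$ is open, $J=(a,b)\subset(0,T)$, $Q=U\times J$, and $\eta:U\to(0,1]$ is Lipschitz. The norms $\|\cdot\|_r$ and the pairing $(f,f')=\int_Uf\cdot f'\,dx$ refer to the space variable only. Elements of $W^{1,r}(J;L^r(U))$ are identified with their representatives in $C([a,b];L^r(U))$.

## 2. The two-time inequality

**Lemma 3.** *Let $m>m_c$. Suppose that $u\in L^{m+1}(Q)$ and $F\in L^2(Q)$ satisfy $\partial_tu=\operatorname{div}F$. Let $G\in W^{1,p}(J;L^p(U))$, and suppose that $z=\eta(u^m-G)$ belongs to $L^2(J;H^1_0(U))$. Define*
$$e(t)=\int_U\eta^2\Big(\frac{|u(t)|^{m+1}}{m+1}-u(t)\cdot G(t)\Big)dx.$$
*There is a set of full measure in $J$ such that, for all $s,t$ in this set, in either order,*
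$$(u(t)-u(s),\varphi)=-\int_s^t(F(r),D\varphi)\,dr\qquad\text{for all }\varphi\in H^1_0(U), \tag{4}$$
$$e(t)-e(s)\ge-\int_s^t\Big[\big(F(r),D(\eta z(s))\big)+\big(\eta^2u(t),\partial_tG(r)\big)\Big]dr, \tag{5}$$
$$e(t)-e(s)=-\int_s^t\Big[\big(F(r),D(\eta z(r))\big)+\big(\eta^2u(r),\partial_tG(r)\big)\Big]dr. \tag{6}$$

*Proof.* Discard the times at which $u(t)\notin L^{m+1}$ or $z(t)\notin H^1_0$. For $\varphi\in C_c^\infty(U)$, the function $t\mapsto(u(t),\varphi)$ has weak derivative $-(F,D\varphi)$. So (4) holds, outside one null set of times, for a countable family of such $\varphi$ that is dense in $H^1_0$. Since $H^1_0$ embeds in $L^p$, it holds for all $\varphi\in H^1_0$.

The function $y\mapsto|y|^{m+1}/(m+1)$ is convex with gradient $y^m$. Hence
$$e(t)-e(s)\ge\big(u(t)-u(s),\eta z(s)\big)-\big(\eta^2u(t),G(t)-G(s)\big).$$
Using (4) with $\varphi=\eta z(s)$ gives (5).

Let $k\in L^1(J)$ be the expression in square brackets in (6). In (5) put $t=s+h$, multiply by $\psi(s)/h$ with $0\le\psi\in C_c^\infty(J)$, and integrate in $s$. As $h\to0$, the left side tends to $-\int e\psi'$. The right side tends to $-\int k\psi$, because on $U\times\operatorname{supp}\psi$
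$$\frac1h\int_s^{s+h}F\to F\ \text{ in }L^2,\qquad \frac1h\int_s^{s+h}\partial_tG\to\partial_tG\ \text{ in }L^p,\qquad u(\cdot+h)\to u\ \text{ in }L^{m+1}.$$
Positive $h$ give $e'\ge-k$ in the sense of distributions, and negative $h$ give $e'\le-k$. Thus $e'=-k$, which is (6) after discarding another null set. ∎

From now on $e$ denotes the absolutely continuous representative on $[a,b]$ given by (6).

## 3. Convergence

The next proposition serves both theorems. In the local case $\eta$ will be a cutoff and $G_i=0$. In the global case $\eta=1$ and $G_i=g^{m_i}$.

**Proposition 4.** *Let $u_i$ be weak solutions in $Q$ with exponents $m_i$. Assume:*

* *(a) $|u_i|^{m_i+1}$ is bounded in $L^\infty(J;L^1(U))$, and $w_i$ is bounded in $L^2(J;H^1(U))$;*
* *(b) $G_i\to G$ in $L^2(J;H^1(U))$ and in $W^{1,q}(J;L^q(U))$;*
* *(c) $z_i=\eta(w_i-G_i)$ belongs to $L^2(J;H^1_0(U))$.*

*Then there is a weak solution $u\in L^{m+1}(Q)$ with exponent $m$, with $w=u^m\in L^2(J;H^1(U))$ and $z=\eta(w-G)\in L^2(J;H_0^1(U))$, such that along a subsequence*
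$$z_i\to z\ \text{ in }L^2(Q),\qquad \eta Dw_i\to\eta Dw\ \text{ in }L^2(U\times J')\ \text{ for all }J'\Subset J.$$
*Moreover, the energies $e_i$ of $(u_i,G_i)$ and $e$ of $(u,G)$ satisfy $e_i(t)\to e(t)$ for a.e. $t$.*

*Proof.* **Step 1: weak limits.** By (a) and (1), we may assume that $w_i\rightharpoonup w$ in $L^2(J;H^1(U))$ and $F_i\rightharpoonup F$ in $L^2(Q)$. Put $u=w^{1/m}$ and $z=\eta(w-G)$. Then $z_i\rightharpoonup z$ in $L^2(J;H^1_0(U))$. By (b), $G_i(t)\to G(t)$ in $L^q(U)$, uniformly in $t$.

Call a time *good* if, for every $i$, it lies in the set given by Lemma 3 and the first bound in (a) holds at that time. Almost every time is good. Fix one good $s$, and pass to a subsequence for which $u_i(s)$ converges weakly in $L^{q'}(U)$. By (4), $(u_i(t),\varphi)$ then converges for every good $t$ and every $\varphi\in C_c^\infty(U)$. Since $u_i(t)$ is bounded in $L^{q'}(U)$, it has a weak limit $v_t$ there for every good $t$.

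**Step 2: strong convergence of $z_i$.** Let $\sigma=\max\{2,q\}<2^*$, and let $t$ be good. We claim:

$(*)$ *Along any sequence of indices $i\to\infty$ on which $\|Dz_i(t)\|_2$ is bounded, $z_i(t)\to\eta\,(v_t^m-G(t))$ in $L^\sigma(U)$.*

By Rellich's theorem it suffices to identify the limit of a subsequence on which $z_i(t)$ converges in $L^\sigma$. We may assume that $z_i(t)$ and $G_i(t)$ also converge a.e. Then
$$u_i(t)=\big(G_i(t)+z_i(t)/\eta\big)^{1/m_i}$$
converges a.e., and its limit must be the weak limit $v_t$. This proves $(*)$.

Fix $\varepsilon>0$ and put
$$d_{ij}(t)=\|Dz_i(t)\|_2^2+\|Dz_j(t)\|_2^2,\qquad f_{ij}(t)=\big(\|z_i(t)-z_j(t)\|_\sigma^2-2\varepsilon\, d_{ij}(t)\big)_+ .$$
By (a) and (b), $\|z_i(t)\|_1\le C$ at all good times. Interpolate $L^\sigma$ between $L^1$ and $L^\tau$, where $\sigma<\tau<2^*$. The inequalities of Sobolev and Young then give
$$\|z_i(t)-z_j(t)\|_\sigma^2\le\varepsilon\, d_{ij}(t)+C_\varepsilon .$$
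Thus $f_{ij}\le C_\varepsilon$, and $f_{ij}(t)>0$ forces $d_{ij}(t)\le C_\varepsilon/\varepsilon$. By $(*)$, it follows that $f_{ij}(t)\to0$ as $i,j\to\infty$ for every good $t$. Dominated convergence yields
$$\limsup_{i,j\to\infty}\int_J\|z_i-z_j\|_\sigma^2\,dt\le2\varepsilon\sup_{i,j}\int_Jd_{ij}\,dt\le C\varepsilon .$$
Hence $z_i\to z$ in $L^2(J;L^\sigma(U))$, and in particular in $L^2(Q)$.

**Step 3: the energies.** After a further extraction, $z_i(t)\to z(t)$ in $L^q(U)$ for a.e. $t$, and $w_i\to w$ a.e. in $Q$. Then $u_i\to u$ a.e., and $u\in L^{m+1}(Q)$ by Fatou's lemma. By (a), $u_i\rightharpoonup u$ in $L^{q'}(Q)$, and $u_i(t)\rightharpoonup u(t)$ in $L^{q'}(U)$ for a.e. $t$. In particular $\partial_tu=\operatorname{div}F$, so Lemma 3 applies to $(u,F,G)$. For a.e. $t$,
$$e_i(t)=\frac1{m_i+1}\big(\eta u_i(t),\,z_i(t)-m_i\eta G_i(t)\big)\longrightarrow e(t),$$
because the first factor converges weakly in $L^{q'}$ and the second strongly in $L^q$.

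**Step 4: the gradients.** Compare (6) for $u_i$ with (6) for $u$. For a.e. $s<t$, the left sides converge by Step 3. The terms containing $\partial_tG_i$ converge by Step 3 and (b). Therefore
$$\int_s^t(F_i,D(\eta z_i))\,dr\to\int_s^t(F,D(\eta z))\,dr .$$
In the identity $D(\eta z_i)=\eta^2Dw_i-\eta^2DG_i+2z_i\otimes D\eta$, the last two terms converge strongly in $L^2(Q)$. Hence
$$\int_s^t(F_i,\eta^2Dw_i)\,dr\to\int_s^t(F,\eta^2Dw)\,dr.$$
Together with (2) and the weak convergence of $F_i$ and $Dw_i$, this gives
$$\mu\int_s^t\|\eta(Dw_i-Dw)\|_2^2\,dr\le\int_s^t\big(F_i-\mathbf A(\cdot,r,u,Dw),\,\eta^2(Dw_i-Dw)\big)\,dr\to0 .$$
We can take $s$ and $t$ arbitrarily close to $a$ and $b$. So, along a subsequence, $Dw_i\to Dw$ a.e. in $Q$. Continuity of $\mathbf A$ in its last two variables gives $F=\mathbf A(x,t,u,Dw)$, and $u$ is a weak solution. ∎

## 4. Proof of Theorem 1

We first verify the bounds (a). Let $U\Subset\Omega$ and $J=(a,b)\Subset(0,T)$. Take $G_i=0$ and $\eta=\min\{1,\operatorname{dist}(\cdot,\partial U)\}$. Then $z_i=\eta w_i\in L^2(J;H^1_0(U))$ and $e_i\ge0$. The sequence $w_i$ converges weakly in $L^2(Q)$, so it is bounded there. By (6) and (1),
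$$e_i'\le-\nu\|\eta Dw_i\|_2^2+2L\|\eta Dw_i\|_2\|w_i\|_2 .$$
Since $\|Dz_i\|_2\le\|\eta Dw_i\|_2+\|w_i\|_2$, Young's inequality gives
$$e_i'+\frac\nu4\|Dz_i\|_2^2\le C\|w_i\|_2^2\qquad\text{a.e. in }J. \tag{7}$$

**Claim.** *For each $a'\in J$ there are times $t_i\in(a,a')$ with $\sup_ie_i(t_i)<\infty$.*

If $|u_i|^{m_i+1}$ is bounded in $L^1(Q)$, then $\int_Je_i\,dt\le C$ and the claim is immediate. Otherwise $m>\frac n{n+4}$, which means $p<2+\frac4n$. Choose $\lambda,\theta,\kappa$ in turn with
$$\max\{p,2\}<\lambda<2+\tfrac4n,\qquad \tfrac n2(\lambda-2)<\theta<2,\qquad 1<\kappa<\tfrac2\theta .$$
Define $\tau$ by $\frac\theta\tau+\frac{\lambda-\theta}2=1$. Then $\frac1\tau=\frac12-\frac{\lambda-2}{2\theta}$, so $2<\tau<2^*$. For large $i$ we have $|u_i|^{m_i+1}=|w_i|^{p_i}\le1+|w_i|^\lambda$. Since $\eta^2\le\eta^\theta$, the inequalities of Hölder and Sobolev give
$$e_i\le|U|+\|z_i\|_\tau^\theta\|w_i\|_2^{\lambda-\theta}\le|U|+C\|Dz_i\|_2^\theta\|w_i\|_2^{\lambda-\theta}\qquad\text{a.e. in }J. \tag{8}$$
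Divide (7) by $(1+e_i)^\kappa$ and integrate. Since $\big|\int_Je_i'(1+e_i)^{-\kappa}dt\big|\le\frac1{\kappa-1}$, we obtain
$$\int_J\Big(\frac{\|Dz_i\|_2^2}{(1+e_i)^\kappa}+\|w_i\|_2^2\Big)dt\le C .$$
Choose $t_i\in(a,a')$ at which (8) holds and this integrand is at most $C/(a'-a)$. Then $e_i(t_i)\le C(1+e_i(t_i))^{\kappa\theta/2}$. As $\kappa\theta/2<1$, the claim follows.

Integrating (7) from $t_i$ now bounds $\sup_{(a',b)}e_i$ and $\int_{a'}^b\|Dz_i\|_2^2\,dt$. The function $\eta$ has a positive lower bound on each compact subset of $U$, and $U,J,a'$ are arbitrary. So (a) holds on every cylinder compactly contained in $\Omega_T$.

On any such cylinder, apply Proposition 4 to an arbitrary subsequence, with $G_i=0$ and $\eta$ as above. The limit it produces is the given $u$, because $w_i\rightharpoonup u^m$. Thus $u$ is a weak solution. Moreover, on each smaller cylinder, every subsequence of $(w_i,Dw_i)$ has a further subsequence converging to $(u^m,Du^m)$ in $L^2$. Hence the whole sequence converges. ∎

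## 5. Proof of Theorem 2

Take $U=\Omega$, $J=(0,T)$, $\eta=1$, $G_i=g^{m_i}$ and $G=g^m$.

**Step 1: the data.** Put $K=g^{\tilde m}$, $\ell=\gamma/\tilde m$ and $\alpha_i=m_i/\tilde m$. Then $G_i=K^{\alpha_i}$ and $\alpha_i\to\alpha=m/\tilde m>1$. By hypothesis, $K,DK\in L^\beta(\Omega_T)$ and $K,\partial_tK\in L^\ell(\Omega_T)$, with $\beta>2\alpha$ and $\ell>p\alpha$. Choose $q\in(p,2^*)$ so close to $p$ that $\ell>q\alpha$.

For large $i$, the maps $y\mapsto y^{\alpha_i}$ are $C^1$, with derivative bounded by $\alpha_i|y|^{\alpha_i-1}$. They converge pointwise to $y\mapsto y^\alpha$, together with their derivatives. The chain rule gives, for large $i$,
$$|G_i|+|DG_i|\le C(1+|K|+|DK|)^{\beta/2}\in L^2(\Omega_T),$$
$$|G_i|+|\partial_tG_i|\le C(1+|K|+|\partial_tK|)^{\ell/q}\in L^q(\Omega_T).$$
So (b) holds by dominated convergence. In particular $\sup_t\|G_i(t)\|_q\le C$. The same majorants give a single $\rho\in L^1(0,T)$ with
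$$\|DG_i(t)\|_2^2+\|\partial_tG_i(t)\|_q\le\rho(t)\qquad\text{for all $i$ and a.e. }t.$$

Condition (c) is the lateral boundary condition. To express the initial condition, note that for a.e. $t$
$$\int_\Omega I_{m_i}(u_i(t),g(t))\,dx=e_i(t)+\frac1{p_i}\|G_i(t)\|_{p_i}^{p_i}. \tag{9}$$
The right side is continuous on $[0,T]$. Thus (3) for $u_i$ is equivalent to $e_i(0)=-\frac1{p_i}\|G_i(0)\|_{p_i}^{p_i}$.

**Step 2: bounds.** Let $M_i=\operatorname*{ess\,sup}_t\|u_i(t)\|_{m_i+1}$. By the definition of $e_i$ and Hölder's inequality,
$$\frac{\|u_i(t)\|_{m_i+1}^{m_i+1}}{m_i+1}\le e_i(t)+C\|u_i(t)\|_{m_i+1}. \tag{10}$$
Each $e_i$ is bounded, so $M_i<\infty$. By (6), (1) and Young's inequality,
$$e_i'+\frac\nu2\|Dw_i\|_2^2\le C(1+M_i)\rho . \tag{11}$$
Since $e_i(0)\le0$, (10) and (11) give $M_i^{m_i+1}\le C(1+M_i)$. As $m_i+1>q'>1$, we get $M_i\le C$. Now (10) gives $e_i\ge-C$, so (11) bounds $Dw_i$ in $L^2(\Omega_T)$. Sobolev's inequality for $z_i=w_i-G_i$ then bounds $w_i$ in $L^2(\Omega_T)$. This proves (a).

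Proposition 4 yields a subsequence and a weak solution $u$ in the required spaces, which satisfies the lateral boundary condition. With $w=u^m$, we have $w_i\to w$ in $L^2(\Omega_T)$ and
$$Dw_i\to Dw\quad\text{in }L^2(\Omega\times(\delta,T-\delta))\quad\text{for every }\delta\in(0,T/2). \tag{12}$$
It remains to treat the two ends of the time interval.

**Step 3: the initial time.** Since $G_i(0)\to G(0)$ in $L^q$ and $p_i\to p<q$, we have
$$e_i(0)\to e_*:=-\tfrac1p\|G(0)\|_p^p.$$
Identity (9) also holds for $u$, and $I_m\ge0$. So $e(0)\ge e_*$, with equality exactly when $u$ satisfies (3). Integrate (11) over $(0,t)$ and let $i\to\infty$. For a.e. $t$ this gives
$$e(t)-e_*+\frac\nu2\limsup_{i\to\infty}\int_0^t\|Dw_i\|_2^2\,dr\le C\int_0^t\rho\,dr .$$
Letting $t\downarrow0$ shows that $e(0)=e_*$, so $u$ attains the initial datum. It also shows that
$$\lim_{t\downarrow0}\ \limsup_{i\to\infty}\int_0^t\|Dw_i\|_2^2\,dr=0 . \tag{13}$$

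**Step 4: the final time.** Subtract (6) from (5) for $u_i$. The energies cancel, and for good $s<t$ we are left with
$$\int_s^t\big(F_i(r),Dz_i(r)-Dz_i(s)\big)\,dr\le\int_s^t\big(u_i(t)-u_i(r),\partial_tG_i(r)\big)\,dr\le C\int_s^t\rho\,dr .$$
Let $t\uparrow T$ through good times, and write $Dz_i(r)=Dw_i(r)-DG_i(r)$. By (1) and Young's inequality, for a.e. $s$,
$$\int_s^T\|Dw_i\|_2^2\,dr\le C(T-s)\|Dz_i(s)\|_2^2+C\int_s^T\rho\,dr .$$
Let $0<\delta<\min\{1,T\}$. Average this inequality over $s\in(T-\delta,T-\delta^2)$ with respect to the measure $ds/(T-s)$, whose total mass is $\log(1/\delta)$. Since $Dz_i$ is bounded in $L^2(\Omega_T)$,
$$\sup_i\int_{T-\delta^2}^T\|Dw_i\|_2^2\,dr\le\frac C{\log(1/\delta)}+C\int_{T-\delta}^T\rho\,dr\longrightarrow0\qquad\text{as }\delta\downarrow0 . \tag{14}$$

As $Dw\in L^2(\Omega_T)$, statements (12), (13) and (14) together give $Dw_i\to Dw$ in $L^2(\Omega_T)$. ∎
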